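\documentclass{amsart}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{On lattice shells, spherical designs and binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai and Miezaki asked whether a shell of a three-dimensional lattice can be a spherical $4$-design. We show that it can, by giving an explicit shell that is a $5$-design. We then prove that every dimension $d\ge2$ has a lattice with such a shell. The main tool is a theorem that prescribes exactly the ratios between the numbers of representations of several integers by $x^2+xy+y^2$, after these integers have been multiplied by a common factor.
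\end{abstract}
\maketitle

\section{Introduction}

A nonempty finite subset $X$ of the unit sphere $S^{d-1}\subset\R^d$ is a \emph{spherical $t$-design} \cite{DGS} if
\begin{equation}\label{design}
\frac1{|X|}\sum_{x\in X}f(x)=\int_{S^{d-1}}f\,d\mu
\end{equation}
for every polynomial $f$ of degree at most $t$, where $\mu$ is the rotation-invariant probability measure. A \emph{shell} of a lattice in $\R^d$ is the set of all lattice vectors of a given positive length. We always rescale a shell so that it lies on $S^{d-1}$. Since shells are symmetric about the origin, a shell is a $4$-design if and only if it is a $5$-design.

B.~Venkov \cite{Venkov} studied the lattices whose first shell is a $5$-design, and showed that there are none in dimensions $3$, $5$, $9$, and $11$. The higher shells were investigated by P.~de~la~Harpe and C.~Pache \cite{HP,Pache}. Their design properties amount to the vanishing of Fourier coefficients of cusp forms. For example, Lehmer's conjecture on Ramanujan's function $\tau(n)$ says that no shell of $E_8$ is an $8$-design. E.~Bannai and T.~Miezaki \cite{BM1,BM2} proved analogues of this conjecture for several planar lattices; see also \cite{BMY}.

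In \cite[Section~5, Remark~(3)]{BM1}, Bannai and Miezaki report on computations by J.~Shigezumi, who found no $6$-design among the shells of lattices of dimension $2$, and no $4$-design among the shells of lattices of dimension $3$. They leave open whether these bounds hold in general. Our first theorem settles the three-dimensional problem.

\begin{theorem}\label{thm1}
Let
\[
M:=7^{262367468}\cdot13^{8815}\cdot31^{8815}\cdot109^{4}.
\]
In the three-dimensional lattice with quadratic form
\[
x^2+xy+y^2+7935Mz^2,
\]
the vectors of squared length $39676M$ form a spherical $5$-design.
\end{theorem}

Although $M$ is large, the theorem can be checked by hand. The same phenomenon occurs in every dimension, in contrast with Venkov's result for first shells.

\begin{theorem}\label{thm2}
For every $d\ge2$ there is an integral lattice of rank $d$ having a shell that is a spherical $5$-design.
\end{theorem}

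Both results come from the arithmetic of one binary form. Define $r(n)$ by
\[
\sum_{n=0}^{\infty}r(n)q^n:=\sum_{x,y=-\infty}^{\infty}q^{x^2+xy+y^2}.
\]
We call a positive integer $n$ a \emph{norm} if $r(n)>0$, and we call a prime $p$ \emph{split} if $p\equiv1\pmod3$. The shell in Theorem~\ref{thm1} lies on five parallel circles. The factor $M$ has no effect on the position of these circles, but it does change the proportion of lattice points on each. The next theorem shows how precisely such proportions can be controlled.

\begin{theorem}\label{thm3}
Let $F_1,\dots,F_J\in\Z[w]$ be nonconstant polynomials with positive leading coefficients, no two of which have a common root. Let $\mathcal R\subset\Q(w)$ be a finite set of rational functions, each having a finite positive limit as $w\to\infty$. Then infinitely many positive integers $w$ have the following property. For every choice of $R_1,\dots,R_J\in\mathcal R$, there are a number $C>0$ and positive integers $M_1,\dots,M_J$ such that
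\begin{enumerate}
\item[(i)] each prime factor of $M_j$ is split, divides $F_j(w)$, and divides no $F_i(w)$ with $i\ne j$;
\item[(ii)] whenever $F_j(w)$ is a norm,
\[
r\bigl(M_jF_j(w)\bigr)=C\,R_j(w)\,r(M_j).
\]
\end{enumerate}
\end{theorem}

Section~\ref{prelim} contains the formulas for $r(n)$ and a criterion for $5$-designs. Theorem~\ref{thm3} is proved in Section~\ref{ratios}, and Theorems~\ref{thm1} and~\ref{thm2} in Section~\ref{appl}. The last section lists the questions that remain.

\section{Definitions and Preliminary Results}\label{prelim}

Write $v_p(n)$ for the exponent of the prime $p$ in $n$. The following classical facts are consequences of unique factorization in the Eisenstein integers \cite[Chapter~9]{IR}. A positive integer $n$ is a norm if and only if $v_p(n)$ is even for every prime $p\equiv2\pmod3$, and in that case
\[
r(n)=6\prod_{p\text{ split}}\bigl(v_p(n)+1\bigr).
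\]
Suppose that all prime factors of $M$ are split, and put $m_p:=v_p(M)+1$. Then $Mn$ is a norm if and only if $n$ is, and for every norm $n$ we have
\begin{equation}\label{ratio}
\frac{r(Mn)}{r(M)}=\prod_{\substack{p\mid n\\ p\text{ split}}}\left(1+\frac{v_p(n)}{m_p}\right).
\end{equation}
In particular, the primes of $M$ that do not divide $n$ have no influence on this quotient.

Let $d=2k+\epsilon$ with $\epsilon\in\{0,1\}$. We write a point of $S^{d-1}$ as $(\xi_1,\dots,\xi_k,\zeta)$ with $\xi_i\in\C$ and $\zeta\in\R$, where $\zeta=0$ if $\epsilon=0$. Set
\[
s_i:=|\xi_i|^2,\qquad\text{so that}\qquad \zeta^2=1-s_1-\dots-s_k.
\]
Monomials in the $s_i$ have rational integrals, since
\begin{equation}\label{moments}
\int_{S^{d-1}}s_1^{e_1}\cdots s_k^{e_k}\,d\mu=\frac{e_1!\cdots e_k!\;\Gamma(d/2)}{\Gamma(d/2+e_1+\dots+e_k)}.
\end{equation}
The next lemma is a form of the familiar construction of designs from regular polygons and quadrature formulas; compare \cite{RB}.

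\begin{lemma}\label{criterion}
Let $X\subset S^{d-1}$ be nonempty and finite. Suppose that $X$ is invariant under $\zeta\mapsto-\zeta$ and under each of the $k$ rotations $\xi_i\mapsto e^{\pi\sqrt{-1}/3}\xi_i$. If \eqref{design} holds for all polynomials of degree at most $2$ in $s_1,\dots,s_k$, then $X$ is a $5$-design.
\end{lemma}

\begin{proof}
Consider a monomial $\zeta^g\prod_i\xi_i^{a_i}\bar\xi_i^{\,b_i}$ of degree at most $5$. If $g$ is odd, or if $a_i\not\equiv b_i\pmod6$ for some $i$, then both sides of \eqref{design} vanish by symmetry. Otherwise $g$ is even and $a_i=b_i$ for all $i$. On the sphere, the monomial is then a polynomial of degree at most $2$ in the $s_i$.
\end{proof}

Every shell of an orthogonal sum of $k$ hexagonal lattices and $\epsilon$ lattices of rank one has the required symmetries, whatever the scales of the summands.

\section{Ratios of Representation Numbers}\label{ratios}

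A \emph{step} is a number $(m+1)/m$, where $m$ is a positive integer. For a positive rational number $\rho$, let $\lambda(\rho)$ be the least number of factors needed to write $\rho$ as a product of steps and reciprocals of steps. For positive integers $a$ and $b$, telescoping gives the second of the inequalities
\begin{equation}\label{length}
\lambda(\rho\rho')\le\lambda(\rho)+\lambda(\rho')\qquad\text{and}\qquad\lambda(a/b)\le|a-b|.
\end{equation}
Our first lemma is close to A.~Schinzel's result \cite{Schinzel} that the values of a rational function at the integers have continued fractions of bounded length. We give a direct proof.

\begin{lemma}\label{bounded}
If $R\in\Q(w)$ has a finite positive limit as $w\to\infty$, then $\lambda(R(w))$ is bounded on the sufficiently large integers $w$.
\end{lemma}

\begin{proof}
Write $R=A/B$, where $A,B\in\Z[w]$ have no common root, have positive leading coefficients, and have the same degree $n$. We use induction on $n$, the case $n=0$ being clear.

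Let $n\ge1$. The Euclidean algorithm provides $A_1,B_1\in\Z[w]$ of degree less than $n$ and a nonzero integer $c$ with
\[
AB_1-A_1B=c.
\]
Neither $A_1$ nor $B_1$ is zero, and they have no common root. The polynomials $AB_1$ and $A_1B$ have the same leading term. Hence $A_1$ and $B_1$ have the same degree, and after changing the signs of $A_1$, $B_1$, and $c$ if necessary, both have positive leading coefficient. Since
\[
R=\frac{A_1}{B_1}\cdot\frac{AB_1}{A_1B},
\]
it follows from \eqref{length} that $\lambda(R(w))\le\lambda\bigl(A_1(w)/B_1(w)\bigr)+|c|$ for large $w$. The induction hypothesis applies to $A_1/B_1$.
\end{proof}

The second lemma removes the need to know the full factorization of $F_j(w)$. A lower bound for the number of its split prime factors is enough.

\begin{lemma}\label{telescope}
Let $e_1,\dots,e_n$ be positive integers, and let $\rho$ be a product of $b$ steps, where $1\le b\le n$. Then there are positive integers $m_1,\dots,m_n$ with
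\[
\prod_{j=1}^n\left(1+\frac{e_j}{m_j}\right)=\rho.
\]
\end{lemma}

\begin{proof}
Divide the indices into $b$ nonempty groups, one for each step. This reduces the lemma to the case $\rho=(m+1)/m$. Put $e:=e_1+\dots+e_n$, $m_1:=me$, and $m_{j+1}:=m_j+e_j$. The product telescopes to $(me+e)/(me)=\rho$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm3}}
Since the polynomials are pairwise coprime in $\Q[w]$, there is a positive integer $D$ such that
\begin{equation}\label{gcd}
\gcd\bigl(F_i(w),F_j(w)\bigr)\mid D\qquad(w\in\Z,\ i\ne j).
\end{equation}
Fix an integer $w_0$ at which no $F_j$ vanishes. If $E$ is large enough and
\begin{equation}\label{cong}
w\equiv w_0\pmod{D^E},
\end{equation}
then $v_p(F_j(w))=v_p(F_j(w_0))$ for all $j$ and all $p\mid D$. Define the constants
\[
g_j:=\prod_{\substack{p\mid D\\ p\text{ split}}}\bigl(1+v_p(F_j(w_0))\bigr).
\]
By Lemma~\ref{bounded}, there is an integer $B$ such that $\lambda(R(w)/g_j)\le B$ for all $R\in\mathcal R$, all $j$, and all large integers $w$.

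Infinitely many primes split completely in the splitting field of $(w^2+3)F_j(w)$. All but finitely many of them are congruent to $1$ modulo $3$ and divide some value of $F_j$. For each $j$ choose $JB+1$ such primes, in such a way that all the chosen primes are distinct and none divides $D$. By the Chinese remainder theorem, there is an arithmetic progression of integers $w$ satisfying \eqref{cong} on which each $F_j(w)$ is divisible by the primes chosen for it. We show that every large $w$ in this progression has the stated property.

Let $P_j$ be the set of all split primes that divide $F_j(w)$ but not $D$. Then $|P_j|\ge JB+1$, and by \eqref{gcd} no prime in $P_j$ divides $F_i(w)$ for $i\ne j$. Given $R_1,\dots,R_J\in\mathcal R$, write
\[
\frac{R_j(w)}{g_j}=\frac{U_j}{V_j},
\]
where each of $U_j$ and $V_j$ is a product of at most $B$ steps, possibly empty. Since $2$ is a step, the number
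\[
\rho_j:=2U_j\prod_{i\ne j}V_i
\]
is a product of at least one and at most $JB+1$ steps. Lemma~\ref{telescope} therefore gives positive integers $m_p$, for $p\in P_j$, with
\[
\prod_{p\in P_j}\left(1+\frac{v_p(F_j(w))}{m_p}\right)=\rho_j.
\]
Put $M_j:=\prod_{p\in P_j}p^{m_p-1}$. Then (i) holds. If $F_j(w)$ is a norm, then \eqref{ratio} yields
\[
\frac{r\bigl(M_jF_j(w)\bigr)}{r(M_j)}=g_j\rho_j=2V_1\cdots V_J\,R_j(w).
\]
This is (ii) with $C:=2V_1\cdots V_J$.
\qed

\section{Applications}\label{appl}

We begin with dimension three, where the choices of the previous section can be made explicitly.

\subsection*{Proof of Theorem \ref{thm1}}
Set $c:=7935$, $a:=262367469$, and $b:=8816$. Then $M=7^{a-1}13^{b-1}31^{b-1}109^4$ and
\begin{equation}\label{ab}
12a=(5c+1)(10c+3),\qquad 9b=10c-6.
\end{equation}
The shell consists of the integer solutions of
\[
x^2+xy+y^2=(5c+1-cz^2)M,
\]
so $|z|\le2$. For $|z|=0,1,2$, the factor in parentheses has the prime factorization
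\[
5c+1=2^2\cdot7\cdot13\cdot109,\qquad 4c+1=31741,\qquad c+1=2^8\cdot31,
\]
respectively. All the odd primes that appear here are split. Let $r_z$ be the number of solutions with a given value of $z$. From \eqref{ratio},
\[
\frac{r_0}{r(M)}=\left(1+\frac1a\right)\left(1+\frac1b\right)\frac65,\qquad
\frac{r_1}{r(M)}=2,\qquad
\frac{r_2}{r(M)}=1+\frac1b.
\]
By \eqref{ab},
\[
1+\frac1a=\frac{5(10c^2+5c+3)}{(5c+1)(10c+3)}\qquad\text{and}\qquad1+\frac1b=\frac{10c+3}{10c-6}.
\]
Thus, with $\kappa:=r(M)/\bigl((5c+1)(10c-6)\bigr)$,
\begin{gather*}
r_0=6\kappa(10c^2+5c+3),\qquad r_1=2\kappa(5c+1)(10c-6),\\
r_2=\kappa(5c+1)(10c+3).
\end{gather*}
The sums of $1$, $z^2$, and $z^4$ over the shell are therefore
\begin{align*}
r_0+2r_1+2r_2&=360\kappa c^2,\\
2r_1+8r_2&=120\kappa c(5c+1),\\
2r_1+32r_2&=72\kappa(5c+1)^2.
\end{align*}
On the unit sphere we have $\zeta^2=cz^2/(5c+1)$. Hence the averages of $\zeta^2$ and $\zeta^4$ over the shell are $1/3$ and $1/5$, which are their averages over $S^2$. Since $s_1=1-\zeta^2$, Lemma~\ref{criterion} completes the proof.
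\qed

\begin{remark}
The average of $\zeta^6$ over this shell is $c(11c+3)/\bigl(3(5c+1)^2\bigr)\ne1/7$, so the shell is not a $6$-design.
\end{remark}

For $d=2$, Theorem~\ref{thm2} is witnessed by the six minimal vectors of the hexagonal lattice. For $d\ge3$, it follows from the next theorem, which gives somewhat more.

\begin{theorem}\label{thm4}
Let $d=2k+\epsilon\ge3$ and $t\ge2$. There is an integral lattice, an orthogonal sum of $k$ hexagonal lattices and $\epsilon$ lattices of rank one, with a shell $X$ for which \eqref{design} holds for all polynomials of degree at most $t$ in $s_1,\dots,s_k$. In particular, $X$ is a $5$-design.
\end{theorem}

\begin{proof}
We first choose a configuration that admits suitable positive weights, by a convexity argument that is standard in the theory of averaging sets (compare \cite{SZ}). We then place a perturbation of it in a lattice shell and realize the weights by Theorem~\ref{thm3}. Throughout, the variables $z$ and $\zeta$ are zero when $\epsilon=0$.

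\emph{Step 1. The configuration.}
Let $\Delta$ be the image of $S^{d-1}$ under $s=(s_1,\dots,s_k)$. It is a simplex on which $s_1,\dots,s_{k-1+\epsilon}$ are affine coordinates. List the monomials of degrees $1,\dots,t$ in these coordinates, and subtract from each its integral \eqref{moments}. We obtain a polynomial map
\[
\Phi=(f_1,\dots,f_n):\R^k\to\R^n
\]
with rational coefficients. It suffices to find a nonempty shell over which $\Phi(s)$ sums to zero.

A nontrivial real linear combination of the $f_j$ is nonconstant on $\Delta$ and has integral zero over the sphere, so it takes both signs on $\Delta$. Hence $0$ is interior to the convex hull of $\Phi(\Delta)$. Consequently there are $\sigma_1,\dots,\sigma_A\in\Delta$ such that
\begin{equation}\label{hull}
0\in\operatorname{int}\operatorname{conv}\{\Phi(\sigma_1),\dots,\Phi(\sigma_A)\}.
\end{equation}
This condition survives small changes of the $\sigma_\alpha$. We claim that we may assume
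\[
\sigma_\alpha=(\nu_{\alpha1}^2,\dots,\nu_{\alpha k}^2),\qquad
\nu_{\alpha1}^2+\dots+\nu_{\alpha k}^2+(z_\alpha/D_0)^2=1,
\]
with $\nu_{\alpha i}\in\Q$, $z_\alpha\in\Z$, and a positive integer $D_0$, in such a way that
\begin{enumerate}
\item[(a)] the numbers $\nu_{11}^2,\dots,\nu_{A1}^2$ are distinct;
\item[(b)] if $\nu_{\alpha_11}^2+\dots+\nu_{\alpha_kk}^2+(z/D_0)^2=1$ with $z\in\Z$, then $\alpha_1=\dots=\alpha_k$.
\end{enumerate}

To see this, lift each $\sigma_\alpha$ to a unit vector $(\nu_\alpha,\zeta_\alpha)\in\R^k\times\R$. Rational points are dense on the unit circle. So, after a small change, each $\zeta_\alpha$ is rational and each $1-\zeta_\alpha^2$ is a nonzero rational square. Write $\zeta_\alpha=z_\alpha/D_0$. If $k=1$, then $\epsilon=1$, we can arrange (a) at the same time, and (b) is automatic.

If $k\ge2$, keep $D_0$ and the $z_\alpha$ fixed, and let $\nu_\alpha$ vary on the sphere $S_\alpha\subset\R^k$ of radius $\sqrt{1-\zeta_\alpha^2}$. This sphere is connected, and its rational points are dense. The sum of the squares of a nonempty proper subset of the coordinates is nonconstant on it. Therefore each of the finitely many equations excluded by (a) and (b) defines a closed nowhere dense subset of $S_1\times\dots\times S_A$. A nearby rational point outside these subsets proves the claim.

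Let $G$ be a positive multiple of $D_0$ such that all $G\nu_{\alpha i}$ are integers, and set
\[
H:=3G^2,\qquad c:=H/D_0^2,\qquad h_{\alpha i}:=H\nu_{\alpha i}^2=3(G\nu_{\alpha i})^2.
\]
Let $\Pi$ be the finite set of integer solutions $(h_1,\dots,h_k,z)$ of
\[
h_1+\dots+h_k+cz^2=H,\qquad h_i\ge0.
\]

\emph{Step 2. The polynomials.}
For $1\le i\le k$ and $0\le h\le H$, define
\[
W_i(w):=1+i\cdot k!\,w^2\qquad\text{and}\qquad F_{i,h}(w):=(w+b_i)^2+hW_i(w)^2.
\]
The integers $b_1,\dots,b_k$ are chosen in turn so that no $F_{i,h}$ vanishes at a root of any $W_j$, or at a root of any $F_{j,h'}$ with $j<i$. At each stage only finitely many values of $b_i$ are excluded. A common root of $F_{i,h}$ and $F_{i,h'}$ with $h\ne h'$ would be a root of $W_i$. Thus no two of the polynomials $F_{i,h}$, $W_j$ have a common root.

For every integer $w$, the numbers $W_1(w),\dots,W_k(w)$ are pairwise coprime. Indeed, a prime dividing $W_i(w)$ and $W_j(w)$ divides $(i-j)k!\,w^2$. If $i\ne j$, it then divides $k!\,w^2$, which is impossible. Also, $F_{i,h_{\alpha i}}(w)$ is a norm for all large $w$, because it has the shape
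\[
x^2+3y^2=(x-y)^2+(x-y)(2y)+(2y)^2.
\]

Put
\[
\eta_i:=\frac{(w+b_i)^2}{W_i(w)^2},\qquad u:=H+\eta_1+\dots+\eta_k,
\]
and for $\pi=(h_1,\dots,h_k,z)\in\Pi$ put
\[
s(\pi,w):=\left(\frac{h_1+\eta_1}{u},\dots,\frac{h_k+\eta_k}{u}\right).
\]
As $w\to\infty$, we have $\eta_i\to0$ and $s(\pi,w)\to(h_1/H,\dots,h_k/H)$.

\emph{Step 3. The weights.}
We do not know in advance which of the remaining $F_{i,h}(w)$ will be norms, so we prepare for every possibility. A \emph{pattern} is a subset $\mathcal N$ of $\{1,\dots,k\}\times\{0,\dots,H\}$ containing all the pairs $(i,h_{\alpha i})$. Given a pattern, a parameter $\delta$, and unknowns $\gamma_1,\dots,\gamma_A$, define
\[
\rho_i(h):=\begin{cases}
\gamma_\alpha&\text{if } i=1\text{ and }h=h_{\alpha1},\\
1&\text{if } i\ge2\text{ and }h=h_{\alpha i}\text{ for some }\alpha,\\
\delta&\text{for all other }(i,h)\in\mathcal N,\\
0&\text{if }(i,h)\notin\mathcal N.
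\end{cases}
\]
By (a), this is well defined. We wish to solve
\begin{equation}\label{system}
\sum_{\pi\in\Pi}\rho_1(h_1)\cdots\rho_k(h_k)\,\Phi\bigl(s(\pi,w)\bigr)=0.
\end{equation}
The unknowns occur only in $\rho_1$, so \eqref{system} is a linear system
\[
Y_0+\gamma_1Y_1+\dots+\gamma_AY_A=0.
\]
The entries of the vectors $Y_\alpha$ are polynomials in $\delta$ whose coefficients lie in $\Q(w)$ and have finite limits as $w\to\infty$.

When $\delta=0$, condition (b) shows that only the elements $(h_{\alpha1},\dots,h_{\alpha k},\pm z_\alpha)$ of $\Pi$ contribute. Hence, at $\delta=0$ and $w=\infty$,
\[
Y_0=0\qquad\text{and}\qquad Y_\alpha=\theta_\alpha\Phi(\sigma_\alpha)\quad(1\le\alpha\le A),
\]
where $\theta_\alpha=1$ if $z_\alpha=0$ and $\theta_\alpha=2$ otherwise. By \eqref{hull}, these $A$ rational vectors span $\R^n$ and satisfy a linear relation with positive rational coefficients $\gamma_1^0,\dots,\gamma_A^0$. Renumber them so that the first $n$ are independent.

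Put $\gamma_\alpha:=\gamma_\alpha^0$ for $\alpha>n$, and solve for $\gamma_1,\dots,\gamma_n$ by Cramer's rule. The solution is a continuous function of $(\delta,1/w)$ near $(0,0)$, where it equals $(\gamma_1^0,\dots,\gamma_n^0)$. There are only finitely many patterns, so we can fix a rational $\delta>0$ small enough for all of them. Then, for every pattern, \eqref{system} has a solution $\gamma_1,\dots,\gamma_A\in\Q(w)$ whose entries have finite positive limits as $w\to\infty$. Let $\mathcal R$ consist of all these entries together with the constants $1$ and $\delta$.

\emph{Step 4. The lattice.}
Apply Theorem~\ref{thm3} to $\mathcal R$ and the family of all the polynomials $F_{i,h}$ and $W_j$. Fix one of the resulting integers $w$, so large that $0<\eta_i<1$ for all $i$ and that all the solutions found in Step~3 are defined and positive at $w$. Let $\mathcal N$ be the pattern of those $(i,h)$ for which $F_{i,h}(w)$ is a norm. Assign $\rho_i(h)\in\mathcal R$ to $F_{i,h}$ when $(i,h)\in\mathcal N$, and assign $1$ to the other polynomials.

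The theorem attaches an integer $M_{i,h}$ to each $F_{i,h}$. Set
\[
L_i:=\prod_{h=0}^HM_{i,h}\qquad\text{and}\qquad K_i:=L_iW_i(w)^2.
\]
By (i) and the coprimality of the $W_i(w)$, the integers $K_1,\dots,K_k$ are pairwise coprime. By (i), (ii), and \eqref{ratio},
\begin{equation}\label{counts}
r\bigl(L_iF_{i,h}(w)\bigr)=C\,r(L_i)\,\rho_i(h)\qquad(1\le i\le k,\ 0\le h\le H).
\end{equation}
Here both sides vanish if $(i,h)\notin\mathcal N$.

Consider the lattice with the positive definite quadratic form
\[
Q:=\sum_{i=1}^k\frac{N_i}{K_i}+cz^2,\qquad N_i:=x_i^2+x_iy_i+y_i^2,
\]
and let $X$ be its shell $Q=u$. This equation can be written as
\[
\sum_{i=1}^k\frac{N_i-L_i(w+b_i)^2}{K_i}=H-cz^2.
\]
The right side is an integer, and the denominators on the left are pairwise coprime. Hence each summand on the left is an integer $h_i$. Since $h_i\ge-\eta_i>-1$, we have $h_i\ge0$. Thus $Q=u$ if and only if there is a $\pi=(h_1,\dots,h_k,z)\in\Pi$ with
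\[
N_i=L_iF_{i,h_i}(w)\qquad(1\le i\le k).
\]
Every point of $X$ belonging to $\pi$ has $s=s(\pi,w)$. By \eqref{counts}, the number of these points is
\[
C^k\,r(L_1)\cdots r(L_k)\,\rho_1(h_1)\cdots\rho_k(h_k).
\]
It follows that $X$ is nonempty, and \eqref{system} says that $\Phi(s)$ sums to zero over $X$. Multiplying $Q$ by $2K_1\cdots K_k$ makes the lattice integral without changing $X$. Finally, Lemma~\ref{criterion} shows that $X$ is a $5$-design.
\end{proof}

\section{Conclusion}

Theorem~\ref{thm1} answers the question of Bannai and Miezaki in dimension three. We have not settled its planar counterpart, which asks whether a shell of a two-dimensional lattice can be a $6$-design.

For the shells of Theorem~\ref{thm4} with $t\ge3$, the proof of Lemma~\ref{criterion} leaves only the conditions $\sum_X\xi_i^6=0$ to be met for a $7$-design. These sums involve the coefficients of a cusp form of weight $7$ in place of $r(n)$, and Lemma~\ref{telescope} does not apply to them. We do not know whether a three-dimensional lattice can have a shell that is a $6$-design.

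\end{document}
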